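\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbf U}

\begin{document}
\title{Negative orthant dependence of all orders for scrambled $(t,m,s)$-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wiart, Lemieux and Dong proved that a random pair of points from a scrambled digital $(t,m,s)$-net is negative lower orthant dependent (NLOD) if and only if $t=0$. We study the same property for all $n=b^m$ points jointly, under nested uniform scrambling. We show that once $m$ exceeds an absolute constant, a scrambled digital net is jointly NLOD if and only if $t=0$ and $s\le2$. The positive part holds for every $(0,m,2)$-net in every base, digital or not. In dimension $s\ge3$ and a fixed base, the property fails for every sufficiently large scrambled point set, and it can fail for three points of a $(0,m,3)$-net. For all $m$, we also prove that the factorial moments of a scrambled $(0,m,2)$-net over anchored boxes are at most those of a Poisson process.
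\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo methods replace independent samples by points that are individually uniform and that avoid one another. The scrambled nets of Owen \cite{Owen95} are a standard example. Negative dependence expresses this repulsion through inequalities, and so leads to comparisons with Monte Carlo sampling at a finite sample size.

Lemieux \cite{Lem18} showed that two points drawn at random from a scrambled $(0,m,2)$-net are negative lower orthant dependent (NLOD). Wiart, Lemieux and Dong \cite{WLD21} extended this to every dimension, and proved that among digital nets it characterizes those with $t=0$. Later work treats unanchored boxes \cite{LW22} and Halton sequences \cite{DL22}. These results concern pairs of points, and therefore control variances.

Higher moments and large deviations depend on more than two points. Gnewuch and Hebbinghaus \cite{GH21} proved that for a Latin hypercube sample, the $n$ indicators of an anchored box are negatively orthant dependent. Wnuk, Gnewuch and Hebbinghaus \cite{WGH20} derived discrepancy bounds from this property. For scrambled nets, the closest result we know is that of Doerr and Gnewuch \cite{DG21}, who showed that the analogous property for \emph{differences} of anchored boxes can fail. To our knowledge, the case of anchored boxes has remained open beyond pairs.

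In this paper we determine when the theorem of \cite{WLD21} extends to the whole sample, that is, when
\begin{equation}\label{eq:nlod}
P(\U_1\in B_1,\ldots,\U_r\in B_r)\le\prod_{i=1}^r\lambda(B_i)
\end{equation}
holds for every $r\le n$ and all boxes $B_i$ anchored at the origin. Here $\lambda$ denotes volume. For digital nets with $m\ge m_0$, where $m_0$ is an absolute constant, this happens exactly when $t=0$ and $s\le2$ (Theorem \ref{thm:main}). Thus the dimension, which plays no role for pairs, becomes decisive.

Most of the work goes into the two-dimensional case (Theorem \ref{thm:plane}). For $(0,m,2)$-nets with no restriction on $m$, we obtain \eqref{eq:nlod} when $r\le3$ or when the boxes are equal, and in general up to the factor $n^r/(n(n-1)\cdots(n-r+1))$. For $s\ge3$ we show that no choice of the deterministic point set helps: in a fixed base, the two sides of \eqref{eq:nlod} can always have a ratio as large as $\exp(c\log^{s-1}n)$.

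Section \ref{sec:prel} contains definitions and basic tools. In Section \ref{sec:all} we prove three inequalities valid for every $(0,m,2)$-net, and in Section \ref{sec:two} we combine them to establish \eqref{eq:nlod}. Section \ref{sec:three} treats higher dimensions and completes the classification. Section \ref{sec:conc} describes what is left open, and one technical proof is given in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Background on scrambled nets}

Fix a base $b\ge2$. An \emph{interval of level $k$} has the form $[ab^{-k},(a+1)b^{-k})\subseteq[0,1)$ with $a$ an integer. Its \emph{children} are the $b$ intervals of level $k+1$ inside it. A product of such intervals is an \emph{elementary interval}. A set of $n=b^m$ points in $[0,1)^s$ is a $(t,m,s)$-net if each elementary interval of volume $b^{t-m}$ contains $b^t$ of them. We always take $t$ minimal. For prime $b$, the net is \emph{digital} if its points are indexed by $\F_b^m$ and their digits are linear functions of the index \cite{Nie92}.

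Throughout, scrambling means nested uniform scrambling \cite{Owen95}. In each coordinate, each digit is transformed by a uniform random permutation indexed by the preceding digits, and all these permutations are independent. (The wider class of scrambles in \cite{WLD21} is defined by conditions on pairs only.) Scrambling makes each point uniform and almost surely preserves the net property. We write $\U_1,\ldots,\U_n$ for the scrambled points, listed in an independent and uniformly random order. For a $(0,m,s)$-net, the digits of these points beyond the $m$th are independent and uniform, given all the first $m$ digits.

In each coordinate the scramble is a Haar distributed automorphism of the $b$-ary tree. Applying a further independent automorphism therefore does not change the law of $(\U_1,\ldots,\U_n)$. In particular we may \emph{rescramble inside} an interval $J$ of level $k$. By this we mean applying, in one coordinate, a fresh scramble to the digits beyond the $k$th of the numbers in $J$.

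\subsection{Dependence concepts}

An \emph{anchored box} is a set $\prod_j[0,x_j)\subseteq[0,1)^s$. A scrambled point set is \emph{NLOD of order $r$} if \eqref{eq:nlod} holds for all anchored boxes $B_1,\ldots,B_r$. This implies the same property for smaller orders, and order $2$ is the notion studied in \cite{WLD21}. We say \emph{fully NLOD} for order $n$. Equivalently, the vector of all $ns$ coordinates is NLOD. Negative upper orthant dependence (NUOD) is defined with boxes anchored at $(1,\ldots,1)$. Replacing each digit $a$ by $b-1-a$ is a tree automorphism, so NLOD and NUOD are equivalent at each order.

A \emph{placement} of a family $\cB=(B_1,\ldots,B_r)$ is a choice of distinct points of the set, one in each box. Let $W(\cB)$ be the number of placements, let $N(B)$ be the number of points in $B$, and put $(n)_r=n(n-1)\cdots(n-r+1)$. For boxes of positive volume, \eqref{eq:nlod} says that
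\[
R(\cB):=\frac{P(\U_i\in B_i\text{ for all }i\le r)}{\prod_i\lambda(B_i)}=\frac{E\,W(\cB)}{(n)_r\prod_i\lambda(B_i)}
\]
is at most $1$. We write $P_\cB$ and $E_\cB$ for probability and expectation conditional on the event that $\U_i\in B_i$ for each member $B_i$ of $\cB$.

We use the following consequence of the negative association of random permutations \cite{JP83}. If $\pi$ is a uniform permutation of $\{1,\ldots,N\}$, and $F_1,\ldots,F_N\ge0$ are all nonincreasing or all nondecreasing, then
\begin{equation}\label{eq:na}
E\prod_iF_i(\pi(i))\le\prod_iE\,F_i(\pi(i)).
\end{equation}
Averaging first over the digits beyond the $m$th, we see that a scrambled $(0,m,1)$-net $Y_1,\ldots,Y_n$ satisfies
\begin{equation}\label{eq:oneD}
E\prod_ih_i(Y_i)\le\prod_i\int_0^1h_i
\end{equation}
whenever the $h_i\ge0$ are monotone in the same direction. In particular it is fully NLOD.

\subsection{Tools for two-dimensional nets}

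From here to the end of Section \ref{sec:two} we work with a $(0,m,2)$-net. We write $\U_i=(X_i,Y_i)$, $B_i=[0,x_i)\times[0,y_i)$ and $\lambda_i=\lambda(B_i)$.

Both sides of \eqref{eq:nlod} are affine in each $x_i$ and each $y_i$ between consecutive multiples of $1/n$. So it suffices to consider \emph{grid boxes}, for which $nx_i$ and $ny_i$ are positive integers.

An interval $[0,x)$ is a disjoint union of at most $(b-1)m$ intervals of level at most $m$ and part of one interval of level $m$. The product of each piece with $[0,y)$ contains a number of points within $1$ of $n$ times its area. Hence every axis-parallel half-open rectangle $B$ satisfies
\begin{equation}\label{eq:disc}
|N(B)-n\lambda(B)|\le D:=4bm.
\end{equation}

\begin{lemma}\label{lem:avg}
Suppose that all $h_j$ with $j\ne i$ are constant on an interval $J$ of some level. Then $E\prod_jg_j(X_j)h_j(Y_j)$ is unchanged if $h_i$ is replaced on $J$ by its mean over $J$.
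\end{lemma}

\begin{proof}
Rescramble inside $J$. This affects only the factor $h_i(Y_i)$, and if $Y_i\in J$ it makes $Y_i$ uniform on $J$.
\end{proof}

This replacement preserves the monotonicity and the integral of $h_i$.

\section{Inequalities for every $(0,m,2)$-net}\label{sec:all}

\subsection{Removing digits}

Let $A_k$ be the operator that averages a function in its first variable over the intervals of level $k$. We say that functions $f_1,\ldots,f_r$ on the square are \emph{aligned at level $l$} if, for every interval $J$ of level $l$ with at most one exception, none of them depends on the second variable on $[0,1)\times J$.

\begin{lemma}\label{lem:layer}
Let $f_1,\ldots,f_r\ge0$ be bounded, and all nonincreasing or all nondecreasing in both variables. Let $0\le k\le m$. If the $f_i$ are aligned at every level $l<m-k$, then
\[
E\prod_if_i(\U_i)\le E\prod_i(A_kf_i)(\U_i).
\]
For $k=0$ the right side is at most $\prod_i\int f_i$.
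\end{lemma}

\begin{proof}
Replacing $f_i$ by $A_mf_i$ does not change the left side. We show that replacing $A_{j+1}f_i$ by $A_jf_i$ does not decrease it, for $k\le j<m$.

Divide the square into cells $I\times J$, with $I$ of level $j$ and $J$ of level $m-j-1$. Each cell contains $b$ points, one above each child of $I$. Let $J^*$ be the exceptional interval of level $m-j-1$. For each $I$, apply a fresh uniform permutation to the $(j+1)$st digit of the abscissas in $I$. Then, in each cell with $J\ne J^*$, permute the indices of the $b$ points uniformly. Both operations preserve the law of $(\U_1,\ldots,\U_n)$.

Condition on the configuration before these operations. Each index stays in its cell, and indices in cells with $J=J^*$ keep their ordinate. So the new value of $(A_{j+1}f_i)(\U_i)$ is a monotone function of the new $(j+1)$st digit of $X_i$, and its mean is the old value of $(A_jf_i)(\U_i)$. The new digits form independent uniform permutations in the different cells. Applying \eqref{eq:na} in each cell proves the claim. The last assertion of the lemma is \eqref{eq:oneD}.
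\end{proof}

\begin{prop}\label{prop:exact}
For every scrambled $(0,m,2)$-net, \eqref{eq:nlod} holds in each of the following cases.
\begin{enumerate}
\item[(i)] All the boxes equal one box $B$. In this case we also have $P(\U_1\notin B,\ldots,\U_r\notin B)\le(1-\lambda(B))^r$.
\item[(ii)] $r\le3$.
\item[(iii)] There are $k,l\ge0$ with $k+l=m-2$ such that $x_i<1-b^{-k}$ for at most one $i$, and $y_i<1-b^{-l}$ for at most one $i$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemma \ref{lem:layer} with $k=0$ to $f_i=1_B$ and to $f_i=1-1_B$. For the other parts, let $g_i=1_{[0,x_i)}$ and $h_i=1_{[0,y_i)}$.

In (ii), use Lemma \ref{lem:avg} to average each $h_i$ over the largest elementary interval, if there is one, on which it alone is nonconstant. Afterwards a function can be nonconstant only on elementary intervals where two of the original functions were nonconstant. As $r\le3$, there is at most one such interval of each level. So Lemma \ref{lem:layer} applies with $k=0$.

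In (iii), if $y_i<1-b^{-l}$, average $h_i$ over the largest elementary interval that contains $y_i$ and does not end at $1$. This interval lies in $[0,1-b^{-l})$, so Lemma \ref{lem:avg} applies. Now, at each level up to $l$, all the $h_i$ are constant on every interval but the last. Treat the $g_i$ in the same way, up to level $k$. By Lemma \ref{lem:layer}, the expectation does not decrease when each $g_i$ is replaced by $A_{k+1}g_i$. These functions are constant on all intervals of level greater than $k$. With the coordinates exchanged we therefore have alignment at every level, and Lemma \ref{lem:layer} finishes the proof.
\end{proof}

Part (i) is the property called $\cC_0^2$-negative dependence in \cite{WGH20}. Part (iii) imposes no condition when $m=2$.

\subsection{Comparison with a Poisson process}

Call a sequence $v_1,\ldots,v_N$ in $[0,1)$ \emph{balanced} if, for each initial segment and each elementary interval, the numbers of terms of the segment in the children of the interval differ by at most one. We write $z_+=\max(z,0)$.

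\begin{lemma}\label{lem:bal}
Let $V_1,\ldots,V_N$ be the scramble of a balanced sequence, kept in its original order. Let $0\le n_1\le\cdots\le n_r\le N$ be integers and let $g_1,\ldots,g_r\ge0$ be bounded and nonincreasing. Then
\[
E\sum_{\substack{j_1,\ldots,j_r\ \mathrm{distinct}\\ j_i\le n_i}}\ \prod_ig_i(V_{j_i})\le n_1\prod_{i\ge2}(n_i-1)_+\prod_i\int_0^1g_i .
\]
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N\le1$ being clear. Let $n_i(a)$ be the number of $j\le n_i$ for which $v_j$ has first digit $a$. Let $G_i(c)$ be the mean of $g_i$ over $[c/b,(c+1)/b)$, and let $\pi$ be the permutation applied to the first digit.

The terms with a given first digit form a shorter balanced sequence once that digit is deleted, and these $b$ sequences are scrambled independently. By induction, the left side is at most
\begin{equation}\label{eq:assign}
\sum_{a_1,\ldots,a_r}w_1\cdots w_r\,E\prod_iG_i(\pi(a_i)),
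\end{equation}
where $w_i=n_i(a_i)$ if $a_i\notin\{a_1,\ldots,a_{i-1}\}$, and $w_i=(n_i(a_i)-1)_+$ otherwise.

Let $r\ge2$, fix $a_1,\ldots,a_{r-1}$ with $w_1\cdots w_{r-1}>0$, and let $T$ be the set of these digits. Write $w(a)$ for the value of $w_r$ when $a_r=a$. For $a\in T$ we have $1\le n_r(a)\le(n_r+b-1)/b$. Therefore
\begin{equation}\label{eq:w}
w(a)\le\frac{n_r-1}{b}\quad(a\in T),\qquad \sum_aw(a)=n_r-|T|\le n_r-1.
\end{equation}

Put $\Pi(\pi)=\prod_{i<r}G_i(\pi(a_i))$ and $e(a)=E[\Pi(\pi)G_r(\pi(a))]$. By symmetry, $e$ takes a single value $e_0\ge0$ outside $T$. We set $e_0=0$ if $T$ contains every digit. For $a\in T$ and $a'\notin T$, let $\pi'$ be $\pi$ with its values at $a$ and $a'$ exchanged. Then
\[
2(e(a)-e_0)=E\big[(\Pi(\pi)-\Pi(\pi'))(G_r(\pi(a))-G_r(\pi(a')))\big]\ge0,
\]
because $\Pi$ is nonincreasing in $\pi(a)$ and does not involve $\pi(a')$. So \eqref{eq:w} gives
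\begin{align*}
\sum_aw(a)e(a)&=e_0\sum_aw(a)+\sum_{a\in T}w(a)(e(a)-e_0)\\
&\le\frac{n_r-1}b\sum_ae(a)=(n_r-1)\,E[\Pi]\int_0^1g_r.
\end{align*}
In this way we sum out $a_r,\ldots,a_2$ in \eqref{eq:assign}. The remaining sum over $a_1$ equals $n_1\int g_1$.
\end{proof}

\begin{thm}\label{thm:poisson}
For every scrambled $(0,m,2)$-net and every family $\cB$ of anchored boxes,
\begin{equation}\label{eq:poisson}
E\,W(\cB)\le\prod_in\lambda_i .
\end{equation}
For grid boxes with $y_1\le\cdots\le y_r$ and $r\le n$, we have moreover
\begin{equation}\label{eq:gain}
R(\cB)\le\frac{n^r}{(n)_r}\prod_{i\ge2}\Big(1-\frac1{ny_i}\Big).
\end{equation}
\end{thm}

\begin{proof}
Condition on the scramble of the second coordinate, and list the points by increasing ordinate. For $k<m$, each successive block of $b^{k+1}$ points has one abscissa in each interval of level $k+1$. So the unscrambled abscissas form a balanced sequence. Lemma \ref{lem:bal} with $n_i=ny_i$ and $g_i=1_{[0,x_i)}$ gives \eqref{eq:gain}, and hence \eqref{eq:poisson} for grid boxes. The latter extends to all boxes by affine interpolation.
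\end{proof}

The right side of \eqref{eq:poisson} is the value of $E\,W(\cB)$ for a Poisson process of intensity $n$.

\subsection{Adding one box}

The next lemma is deterministic. Its proof uses an approximate version, for nets, of the correlation inequality of Harris \cite{Har60}.

\begin{lemma}\label{lem:add}
Let $F$ be a set of $q$ points of a $(0,m,2)$-net, and let $W_F$ count the placements that avoid $F$. If the anchored boxes $B_1,\ldots,B_k,B$ lie in an anchored box $Q$ and $\lambda(B)>0$, then
\[
W_F(B_1,\ldots,B_k,B)\le\Big(\lambda(B)\Big(n-\frac k{\lambda(Q)}\Big)+3D+2q\Big)W_F(B_1,\ldots,B_k).
\]
\end{lemma}

\begin{proof}
We may assume $W_F(B_1,\ldots,B_k)>0$. Let $P'$ be the set of points of the net in $Q\setminus F$. For $p\in P'$, let $\phi(p)$ be the proportion of the placements of $B_1,\ldots,B_k$ in $P'$ that do not use $p$. We must bound the sum of $\phi$ over $P'\cap B$.

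If $p\le p'$ coordinatewise, then $\phi(p)\le\phi(p')$. Indeed, replacing $p'$ by $p$ maps the placements that use $p'$ but not $p$ injectively to those that use $p$ but not $p'$. Thus each set $H=\{\phi>\theta\}$ is upward closed in $P'$.

Write $B=[0,x)\times[0,y)$, $Q=[0,x')\times[0,y')$, $Q_1=[0,x)\times[0,y')$ and $\rho=x/x'$. Suppose that $H\cap Q_1$ is nonempty, with lowest ordinate $v$. Then $H\cap Q_1\subseteq[0,x)\times[v,y')$, and $H$ contains every point of $P'$ in $[x,x')\times[v,y')$. By \eqref{eq:disc},
\[
|H\cap Q_1|-\rho|H|=(1-\rho)|H\cap Q_1|-\rho|H\setminus Q_1|\le D+q.
\]
This is also true if $H\cap Q_1$ is empty. The same argument in the other coordinate gives $|H\cap B|\le(y/y')|H\cap Q_1|+D+q$. Hence
\[
|H\cap B|\le\frac{\lambda(B)}{\lambda(Q)}|H|+2D+2q.
\]
Integrate over $\theta\in[0,1]$, and use $\sum_{P'}\phi=|P'|-k\le n\lambda(Q)+D-k$.
\end{proof}

Taking $F=\emptyset$ and $Q=[0,1)^2$, we obtain for $k<n$
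\begin{equation}\label{eq:add}
R(B_1,\ldots,B_k,B)\le\Big(1+\frac{3D}{(n-k)\lambda(B)}\Big)R(B_1,\ldots,B_k).
\end{equation}

\section{Dependence structure in two dimensions}\label{sec:two}

We now prove \eqref{eq:nlod} for all $r$ when $m$ is large. Small families are handled first. We then show that in a large family violating \eqref{eq:nlod}, most boxes must nearly fill the square. Such boxes constrain only the points near the top and right edges, and the proof ends with a study of those points.

We write $A\lesssim B$ if $A\le C(bm)^CB$ for an absolute constant $C$. Note that $D\lesssim1$ and $\log n\lesssim1$. For fixed $C$ and $\epsilon>0$, we have $C(bm)^C\le n^\epsilon$ for all large $m$, \emph{uniformly in $b$}. Throughout this section $m$ exceeds a large absolute constant, and $o(\cdot)$ refers to $m\to\infty$, uniformly in the base, the net and the boxes. We put
\[
\tau=n^{1/1000},\qquad \omega(B)=\frac1{\lambda(B)}-1,\qquad\omega_i=\omega(B_i).
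\]

\subsection{Small families}

\begin{lemma}\label{lem:small}
If $\cB$ consists of $r\le\tau^{10}$ grid boxes, then $R(\cB)\le1$.
\end{lemma}

\begin{proof}
Suppose $R(\cB)>1$. Let $\delta$ be the power of $1/b$ with $r^{-2}/b<\delta\le r^{-2}$. Since $(n)_r/n^r\ge1-\binom r2/n$, inequality \eqref{eq:gain} shows that at most one $y_i$ is smaller than $\delta$. By Lemma \ref{lem:avg} with $J=[0,\delta)$, we may raise it to $\delta$ without changing $R(\cB)$. Do the same in the first coordinate. Now every box contains $[0,\delta)^2$.

Put $\epsilon=D/(n\delta^2)\lesssim r^4/n$, so that $r\epsilon\le1$ and $1/(n\lambda_i)\le\epsilon$. By \eqref{eq:disc}, each of the counts $N(B_i)$ and $N(B_i\cap B_j)$ equals its mean times a factor $1+\theta$ with $E\theta=0$ and $|\theta|\le\epsilon$. Bonferroni's inequality, applied to the coincidences among $r$ chosen points, gives
\[
W(\cB)\le\prod_iN(B_i)-\sum_{i<j}N(B_i\cap B_j)\prod_{k\ne i,j}N(B_k)+S,
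\]
where $S$ is a sum of at most $r^4$ products of $r-2$ of the $N(B_i)$. Let
\[
\rho_{ij}=\frac{\lambda(B_i\cap B_j)}{\lambda_i\lambda_j}=\frac1{\max(x_i,x_j)\max(y_i,y_j)}\in[1,n\epsilon].
\]
We take expectations, noting that the terms linear in the $\theta$'s vanish. This yields
\[
1-\frac1n\binom r2<\frac{E\,W(\cB)}{\prod_in\lambda_i}\le1-\frac1n\sum_{i<j}\rho_{ij}+O(r^4\epsilon^2).
\]
Hence $\sum_{i<j}(\rho_{ij}-1)\lesssim r^{12}/n\le n^{-0.88}$. So at most one $x_i$ and at most one $y_i$ are smaller than $1-n^{-1/2}$. Proposition \ref{prop:exact}(iii), with $k=\lfloor m/2\rfloor-1$ and $l=\lceil m/2\rceil-1$, now gives $R(\cB)\le1$, a contradiction.
\end{proof}

\subsection{Large families}

\begin{lemma}\label{lem:struct}
Let $\cB$ consist of $r$ grid boxes, ordered so that $\omega_1\ge\cdots\ge\omega_r$. If $R(\cB)>1$, then
\[
\sum_{i>j}\omega_i\le\frac{\tau^2r}{j}\qquad\text{for every integer }j\ge\tau^2.
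\]
\end{lemma}

\begin{proof}
Round both side lengths of each box $B$ up to the nearest number of the form $2^{-k}$ or $1-2^{-k}$, $k\ge0$. The resulting box $Q$ satisfies $\lambda(Q)\le4\lambda(B)$ and $1-\lambda(B)\le4(1-\lambda(Q))$, so $\omega(B)\le16\,\omega(Q)$. The boxes with the same $Q$ form a \emph{class}, whose size we denote by $L$. There are $\lesssim1$ classes. Call a class \emph{large} if $L\ge\tau$. We claim that every large class satisfies
\begin{equation}\label{eq:class}
L^2\omega(Q)\lesssim\tau r.
\end{equation}

Let $\cS$ consist of the boxes outside the large classes, so that $q:=|\cS|\lesssim\tau$. Let $V$ be the maximum of $L/\lambda(Q)$ over the large classes. Fix a large class and a subfamily $\cC$ of it with $p=\lfloor L/4\rfloor$ members. Then $p+q\le n/2$. Repeated use of Lemma \ref{lem:add} inside $Q$ gives, for every scramble,
\[
\frac{W(\cC)}{(n)_p\prod_{B\in\cC}\lambda(B)}\le\exp\sum_{k<p}\frac{12D/\lambda(Q)-k\,\omega(Q)}{n-k}\le\exp\frac{24DV-\binom p2\omega(Q)}n .
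\]
We have $W(\cS\cup\cC)\le W(\cS)W(\cC)$ and $(n)_{p+q}\ge(n)_p\,n^qe^{-2q(p+q)/n}$. Applying \eqref{eq:poisson} to $\cS$, we obtain
\[
n\log R(\cS\cup\cC)\le24DV+2q(p+q)-\tbinom p2\omega(Q).
\]

Now add the other boxes in order of increasing volume, using \eqref{eq:add}. Their reciprocal volumes decrease and have sum $\lesssim V$. The factors $1/(n-k)$, $p+q\le k<r$, increase and have mean at most $2(1+\log n)/n$. By Chebyshev's sum inequality, $n\log R$ grows by an amount $\lesssim V$. Since $R(\cB)>1$, we conclude that
\[
L^2\omega(Q)\lesssim V+\tau L .
\]
For the class attaining $V$, the left side is $L(V-L)$. As $L\ge\tau$ is more than twice the implied factor, this gives $V\lesssim L\le r$. Now \eqref{eq:class} follows for every large class.

Finally, the classes with $L<j/\sqrt\tau$ contain at most $j$ boxes in total. The other classes are large, and by \eqref{eq:class} the sum of $\omega(B)$ over their members is $\lesssim\tau^{3/2}r/j$.
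\end{proof}

The last lemma says that conditioning on a few boxes cannot push many points toward the top and right edges. Its proof is in the appendix.

\begin{lemma}\label{lem:edge}
Let $\cS$ consist of at most $q$ grid boxes, with $R(\cS)>0$, and let $\xi,\eta\in[0,1]$ be multiples of $1/n$. Put $K=[1-\xi,1)\times[1-\eta,1)$ and
\[
Z=N(K)+\sum_{B_i\in\cS}\big(1_{\{X_i\ge1-\xi\}}+1_{\{Y_i\ge1-\eta\}}\big).
\]
Then $E_\cS Z-n\xi\eta\lesssim q^2(\xi+\eta)$.
\end{lemma}

\begin{thm}\label{thm:plane}
There is an absolute constant $m_1$ such that, for every integer $b\ge2$ and every $m\ge m_1$, every scrambled $(0,m,2)$-net in base $b$ is fully NLOD/NUOD.
\end{thm}

\begin{proof}
Suppose not, and let $\cB$ be a family of grid boxes with $R(\cB)>1$ whose size $r$ is minimal. Every proper subfamily has $0<R\le1$, and no box is the whole square. By Lemma \ref{lem:small}, $r>\tau^{10}$. Order the boxes as in Lemma \ref{lem:struct}, and put $\xi_i=1-x_i$ and $\eta_i=1-y_i$. Then $\omega_i\ge\max(\xi_i,\eta_i)\ge1/n$.

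\medskip
\emph{Case 1: $r\le n\tau^{-10}$.} We find a box whose removal does not decrease $R$.

Let $q=\lceil\tau^3\rceil$ and $\cS=(B_1,\ldots,B_q)$. Lemma \ref{lem:struct} gives
\begin{equation}\label{eq:tail}
\sum_{i>q}\Big(\frac1{\lambda_i}-1\Big)\le\frac r\tau.
\end{equation}
By symmetry, we may assume that $\eta_i\ge\xi_i$ for at least half of the indices $i>q$. Among these boxes choose one, $B=[0,1-\xi)\times[0,1-\eta)$, with $\eta$ minimal. Thus $\xi\le\eta$, $\eta>0$, and at most $r/2$ indices $i>q$ have $\eta_i<\eta$. At least $r/5$ indices $i>\lceil r/4\rceil$ have $\omega_i\ge\eta$, so Lemma \ref{lem:struct} also gives $\eta\le20\tau^2/r\le20\tau^{-8}$.

Let $\cB'$ be $\cB$ with $B$ removed. By \eqref{eq:add},
\begin{equation}\label{eq:lower}
1/R(\cB')\le1+12D/n.
\end{equation}
Let $\Phi$ be the number of points in $B$ other than the $r-1$ points $\U_i$ with $B_i\in\cB'$. Then
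\[
R(\cB)=R(\cB')\,\frac{E_{\cB'}\Phi}{(n-r+1)\lambda(B)}.
\]
Take $K$ and $Z$ as in Lemma \ref{lem:edge}, and let $Z'$ count the $i>q$ with $B_i\in\cB'$ and $\U_i\notin B$. The right and top strips outside $B$ contain exactly $n\xi$ and $n\eta$ points. So $N(B)=n\lambda(B)+N(K)-n\xi\eta$, and
\begin{equation}\label{eq:Phi}
\Phi-(n-r+1)\lambda(B)\le Z'+(Z-n\xi\eta)-(r-1)(\xi+\eta-\xi\eta).
\end{equation}

We first bound $Z'$. Let $B_i\in\cB'$. Given the scramble and the other $r-2$ points, $\U_i$ lies in the top strip with probability at most $n\eta/(n-r+2)$. By minimality and \eqref{eq:lower},
\[
P_{\cB'}(Y_i\ge1-\eta)\le\frac{n\eta}{n-r+2}\cdot\frac{R(\cB'\setminus B_i)}{\lambda_iR(\cB')}\le(1+o(1))\frac\eta{\lambda_i}.
\]
This probability is zero when $\eta_i\ge\eta$. Similarly $P_{\cB'}(X_i\ge1-\xi)\le(1+o(1))\xi/\lambda_i$. Summing with \eqref{eq:tail} gives
\[
E_{\cB'}Z'\le r\xi+r\eta/2+o(r\eta).
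\]

Next, $Z$ depends only on the scramble and on $F=\{\U_1,\ldots,\U_q\}$. Condition on the scramble and on $\U_1,\ldots,\U_q$. By Lemma \ref{lem:add}, the probability that $\U_i\in B_i$ for all $B_i\in\cB'\setminus\cS$ is at most
\[
\prod_{B_i\in\cB'\setminus\cS}\lambda_i\Big(1+\frac{3D+3q}{(n-r)\lambda_i}\Big).
\]
Since $qr/n\le2\tau^{-7}$ and $R(\cS)\le1$, it follows from \eqref{eq:tail} and \eqref{eq:lower} that $E_{\cB'}Z\le(1+\epsilon)E_\cS Z$ with $\epsilon\lesssim qr/n$. Lemma \ref{lem:edge} now gives
\[
E_{\cB'}Z-n\xi\eta\lesssim qr\xi\eta+q^2\eta\lesssim\tau^{-4}r\eta.
\]

The right side of \eqref{eq:Phi} therefore has $E_{\cB'}$-expectation at most $-r\eta/2+o(r\eta)$, which is negative. So $R(\cB)<R(\cB')\le1$, a contradiction.

\medskip
\emph{Case 2: $r>n\tau^{-10}=n^{0.99}$.} Here the nearly full boxes repel one another enough to absorb all errors. Put
\[
q=\lceil n^{0.1}\rceil,\qquad p=\lceil n^{0.95}\rceil,\qquad d=\Big\lceil\frac{r^2}{100n}\Big\rceil,\qquad\omega=\omega_{r-d}.
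\]
Then $r-d\le0.99n$. Lemma \ref{lem:struct} with $j=\lceil p/2\rceil$ gives $\omega_p\le6\tau^2n/p^2\le n^{-0.8}$. Let $\cN=(B_i:p<i\le r-d)$, so that $|\cN|\ge0.9r$. Let $\cS$ consist of the $B_i$ with $i\le q$ and $\lambda_i\le n^{-1/2}$.

Discarding the last $d$ conditions gives $R(\cB)\le e^{d\omega}R(B_1,\ldots,B_{r-d})$. By Lemma \ref{lem:struct}, the boxes with $i\le p$ outside $\cS$ satisfy
\[
\sum1/\lambda_i\le qn^{1/2}+p+\tau^2n/q\le2n^{0.95}.
\]
Removing them by \eqref{eq:add}, in which $n-k\ge n/100$, we obtain
\begin{equation}\label{eq:reduce}
\log R(\cB)\le d\omega+n^{-0.04}+\log R(\cS\cup\cN).
\end{equation}

Let $M=\lceil n^{0.2}\rceil$. For $1\le j\le M$, let $u_j$ and $v_j$ be the numbers of boxes in $\cN$ with $n\xi_i\ge j$ and with $n\eta_i\ge j$, respectively. Thus $u_j$ indices are forbidden for the $j$th point from the right, and $v_j$ for the $j$th point from the top.

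Take $Z$ as in Lemma \ref{lem:edge}, with $\xi=\eta=M/n$. A box of $\cS$ can meet the top strip only inside $[0,2n^{-1/2})\times[1-M/n,1)$. This rectangle, its transpose and $K$ each lie in an elementary interval of volume at most $1/n$. Hence $Z\le3$ under $P_\cS$, and Lemma \ref{lem:edge} gives
\[
E_\cS\,100^Z\le1+10^6E_\cS Z\le1+n^{-1/2}.
\]

Condition on the scramble and on the points $\U_i$ with $B_i\in\cS$. Reveal one at a time the indices of the other points in the two strips. A point for which $u$ indices are forbidden receives a permitted one with conditional probability at most $(n-u)/(n-q-2M)$. So the conditional probability that $\U_i\in B_i$ for all $B_i\in\cN$ is at most
\[
e^{O(n^{-0.6})}\,100^Z\prod_{j=1}^M\Big(1-\frac{u_j}n\Big)\Big(1-\frac{v_j}n\Big).
\]
Indeed, at most $Z$ of these $2M$ factors are lost through points that are already indexed or that lie in both strips, and each factor is at least $1/100$.

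We have $\sum_j(u_j+v_j)=n\sum_\cN(\xi_i+\eta_i)$ and $\sum_\cN(\xi_i^2+\eta_i^2)\le2n^{-0.6}$. Each box of $\cN$ has $\max(\xi_i,\eta_i)\ge\omega/3$, so $u_j+v_j\ge0.9r$ for all $j\le\lceil n\omega/3\rceil$. Consequently
\[
\frac1{2n^2}\sum_j(u_j^2+v_j^2)\ge\frac{r^2\omega}{20n}.
\]
Using $1-z\le e^{-z-z^2/2}$, and $e^{-z}\le(1-z)e^{z^2}$ for $0\le z\le1/2$, we get
\[
\prod_{j}\Big(1-\frac{u_j}n\Big)\Big(1-\frac{v_j}n\Big)\le\exp\Big(2n^{-0.6}-\frac{r^2\omega}{20n}\Big)\prod_\cN\lambda_i .
\]
As $R(\cS)\le1$, this shows that $\log R(\cS\cup\cN)\le2n^{-1/2}-r^2\omega/(20n)$. Substitute in \eqref{eq:reduce}, with $d\le r^2/(50n)$ and $r^2\omega/n\ge n^{-0.02}$. The result is
\[
\log R(\cB)\le2n^{-0.04}-0.03\,n^{-0.02}<0,
\]
again a contradiction.
\end{proof}

For the following quasi-monotone integrands, the variance comparison of \cite{Lem18,WLD21} now extends to all moments.

\begin{cor}
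Let $\nu$ be a finite measure on $[0,1]^2$ and let $f=\int1_{[0,x)\times[0,y)}\,d\nu(x,y)$. Let $\hat\mu_n$ be the mean of $f$ over a scrambled $(0,m,2)$-net with $m\ge m_1$, and let $\hat\mu_{mc,n}$ be its mean over $n$ independent uniform points. Then $E\hat\mu_n^k\le E\hat\mu_{mc,n}^k$ for all integers $k\ge1$, and $Ee^{\theta\hat\mu_n}\le Ee^{\theta\hat\mu_{mc,n}}$ for all $\theta\ge0$.
\end{cor}

\begin{proof}
Expand $\hat\mu_n^k$. An intersection of anchored boxes is an anchored box, so each term is a positive mixture of indicators of events of the form in \eqref{eq:nlod}. Apply Theorem \ref{thm:plane}, and then sum the exponential series.
\end{proof}

\section{Dependence structure in three or more dimensions}\label{sec:three}

The number of anchored elementary intervals of volume about $1/n$ has order $\log^{s-1}n$, while their contents are determined by $O(\log n)$ random digits. For $s\ge3$ this forces positive dependence, whatever the point set.

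\begin{thm}\label{thm:any}
Let any $n$ points of $[0,1)^s$ be scrambled in base $b$, and put $M=\lceil\log_bn\rceil+1$. For each positive integer $r\le2^{-s}b^{-2}\binom{M+s-1}{s-1}$ there is a family $\cB$ of $r$ anchored boxes with
\[
R(\cB)\ge b^{\,r-sM}.
\]
In particular, if $s\ge3$ and $M\ge49b^2$, the scrambled set is not NLOD of order $3M+1$.
\end{thm}

\begin{proof}
Note that $b\le b^M/n<b^2$. Let $\alpha_j$ be the string of $M+1$ digits that the scramble of coordinate $j$ sends to zeros. Then $\alpha=(\alpha_1,\ldots,\alpha_s)$ is uniformly distributed. For a given point, let $z_j$ be the number of leading zeros among the first $M+1$ digits of its $j$th scrambled coordinate. This is the length of the common prefix of $\alpha_j$ and the unscrambled coordinate, so it is a function of $\alpha$.

The expected number of points with $z_1+\cdots+z_s=M$ is
\[
nb^{-M}(1-1/b)^s\binom{M+s-1}{s-1}\ge r.
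\]
Fix a value $a$ of $\alpha$ for which there are at least $r$ such points. Choose $r$ of them, and associate with each the box $\prod_j[0,b^{-z_j})$, which has volume $b^{-M}$. These points lie in their boxes whenever each $\alpha_j$ agrees with $a_j$ in its first $M$ digits. Hence $E\,W(\cB)\ge b^{-sM}$, and $R(\cB)\ge b^{-sM}(b^M/n)^r\ge b^{r-sM}$.

For the last claim, project onto three coordinates and use $3M+1\le M^2/(16b^2)$.
\end{proof}

In a large base, the linear structure of a digital net already gives a failure at order seven, with a single box. Such nets are therefore not $\cC_0^s$-negatively dependent in the sense of \cite{WGH20}.

\begin{prop}\label{prop:seven}
Let $b>20000$ be prime, $m\ge2$ and $s\ge3$. Every scrambled digital $(0,m,s)$-net in base $b$ violates \eqref{eq:nlod} with $r=7$ and all boxes equal to
\[
B=[0,3b^{1-m})\times[0,3/b)^2\times[0,1)^{s-3}.
\]
\end{prop}

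\begin{proof}
Condition on the permutations applied to the first $m-2$ digits of the first coordinate. The points for which these digits become zero are indexed by an affine plane in $\F_b^m$. On this plane let $u$ be the unscrambled digit $m-1$ of the first coordinate, and let $v,w$ be the unscrambled first digits of the next two coordinates. Since $t=0$, any two of these affine functions are coordinates on the plane. After an affine relabelling of the values of each, we have $w=u+v$.

A point of the plane lands in $B$ exactly when $(u,v,w)\in T_1\times T_2\times T_3$, where the $T_j$ are independent uniform $3$-subsets of $\F_b$. Seven points do so if, for some $u_0,v_0$ and $c\ne0$,
\[
T_1=u_0+\{0,\pm c\},\qquad T_2=v_0+\{0,\pm c\},\qquad T_3=u_0+v_0+\{0,\pm c\}.
\]
There are $b^2(b-1)/2$ such triples of sets, so $P(N(B)\ge7)\ge108(b-1)/b^7$. As $n\lambda(B)=27/b$, we obtain
\[
R(B,\ldots,B)\ge\frac{7!\cdot108\,(b-1)}{27^7}>\frac{b-1}{20000}\ge1.\qedhere
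\]
\end{proof}

The next example shows that for $s\ge3$, order two is the most that the condition $t=0$ can guarantee, even up to a constant factor.

\begin{prop}\label{prop:triple}
Let $b$ be prime, $j\ge1$ and $m=b^j+1$. There are a digital $(0,m,3)$-net in base $b$ and three anchored boxes with $R(B_1,B_2,B_3)>(b-1)n/b^3\ge1$.
\end{prop}

\begin{proof}
We use a classical net of Faure type \cite{Nie92}. Put $k=b^j$, and index the points by the polynomials $p\in\F_b[z]$ of degree at most $k$. The digits of the three coordinates are the coefficients of $p$ in the ordered bases
\[
(1,z,\ldots,z^k),\qquad(1,z-1,\ldots,(z-1)^k),\qquad(z^k,\ldots,z,1).
\]
We have $t=0$, because no nonzero polynomial of degree less than $k_1+k_2$ is divisible by $z^{k_1}(z-1)^{k_2}$.

Consider the $n(b-1)$ triples $(p,\;p+cz^k,\;p+c(z-1)^k)$ with $c\ne0$. The first and second points share $k$ leading digits in coordinate $1$, and the first and third do so in coordinate $2$. Since $(z-1)^k=z^k-1$, the second and third do so in coordinate $3$. With $I=[0,b^{-k})$, take
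\[
B_1=I\times I\times[0,1),\qquad B_2=I\times[0,1)\times I,\qquad B_3=[0,1)\times I\times I.
\]
Each triple is a placement with probability $b^{-3k}$. Hence
\[
R(B_1,B_2,B_3)\ge\frac{(b-1)b^{3k}}{(n-1)(n-2)}>\frac{(b-1)n}{b^3}.\qedhere
\]
\end{proof}

We can now state the classification.

\begin{thm}\label{thm:main}
There is an absolute constant $m_0$ with the following property. For every prime $b$, every $s\ge1$ and every $m\ge m_0$, a scrambled digital $(t,m,s)$-net in base $b$ is fully NLOD/NUOD if and only if $t=0$ and $s\le2$.
\end{thm}

\begin{proof}
Take $m_0=\max(m_1,49\cdot20000^2)$. If $t=0$ and $s\le2$, apply \eqref{eq:oneD} or Theorem \ref{thm:plane}. If $t=0$ and $s\ge3$, apply Theorem \ref{thm:any} when $b\le20000$, and Proposition \ref{prop:seven} otherwise.

If $t>0$ we argue as in \cite{WLD21}. There are $k_1+\cdots+k_s=m$ for which the linear map recording the first $k_j$ digits of each coordinate $j$ is singular. So whenever $B=\prod_j[0,b^{-k_j})$ contains a point, it contains another. Thus $P(\U_1\in B,\U_2\in B)\ge1/(n(n-1))>\lambda(B)^2$.
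\end{proof}

\section{Conclusion}\label{sec:conc}

For large $m$, the pairwise negative dependence of scrambled digital $(0,m,s)$-nets extends to the whole sample exactly in dimensions one and two. We have not computed the constant $m_1$, and the value our argument provides is very large. We expect Theorem \ref{thm:plane} to hold for every $m$, but we have not proved this for $3\le m<m_1$ and $r\ge4$. In that range we have Proposition \ref{prop:exact} and Theorem \ref{thm:poisson}. It would also be of interest to know whether, in a fixed base and for $s\ge3$, every large net already fails to be NLOD at some bounded order.

\begin{thebibliography}{99}

\bibitem{DG21}
B.~Doerr, M.~Gnewuch, On negative dependence properties of Latin hypercube samples and scrambled nets, Journal of Complexity 67 (2021) 101589.

\bibitem{DL22}
G.~Y.~Dong, C.~Lemieux, Dependence properties of scrambled Halton sequences, Mathematics and Computers in Simulation 200 (2022) 240--262.

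\bibitem{GH21}
M.~Gnewuch, N.~Hebbinghaus, Discrepancy bounds for a class of negatively dependent random points including Latin hypercube samples, Annals of Applied Probability 31 (2021) 1944--1965.

\bibitem{Har60}
T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, Proceedings of the Cambridge Philosophical Society 56 (1960) 13--20.

\bibitem{JP83}
K.~Joag-Dev, F.~Proschan, Negative association of random variables with applications, Annals of Statistics 11 (1983) 286--295.

\bibitem{Lem18}
C.~Lemieux, Negative dependence, scrambled nets, and variance bounds, Mathematics of Operations Research 43 (2018) 228--251.

\bibitem{LW22}
C.~Lemieux, J.~Wiart, On the distribution of scrambled $(0,m,s)$-nets over unanchored boxes, in: Monte Carlo and Quasi-Monte Carlo Methods (MCQMC 2020), Springer, 2022.

\bibitem{Nie92}
H.~Niederreiter, Random Number Generation and Quasi-Monte Carlo Methods, SIAM, Philadelphia, 1992.

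\bibitem{Owen95}
A.~B.~Owen, Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences, in: Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing, Lecture Notes in Statistics 106, Springer, 1995, pp.~299--317.

\bibitem{WLD21}
J.~Wiart, C.~Lemieux, G.~Y.~Dong, On the dependence structure and quality of scrambled $(t,m,s)$-nets, Monte Carlo Methods and Applications 27 (2021) 1--26. arXiv:1903.09877.

\bibitem{WGH20}
M.~Wnuk, M.~Gnewuch, N.~Hebbinghaus, On negatively dependent sampling schemes, variance reduction, and probabilistic upper discrepancy bounds, arXiv:1904.10796 (2019).

\end{thebibliography}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
If $\cS$ is empty then $EZ=n\xi\eta$, so we may assume $\cS=(B_1,\ldots,B_q)$ with $q\ge1$. For $0\le k\le m$, let $J_k=[1-b^{-k},1)$, and let $\nu_k$ be the number of $i\le q$ with $Y_i\in J_k$.

\medskip
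\emph{Step 1: $P_\cS(\nu_k\ge2)\le6qb^{-k}$.} We may assume $b^k>6q$. The rectangle $[0,b^{k-m})\times J_k$ contains only one point. So if $\nu_k\ge2$, then $Y_i\in J_k$ for some $i$ with $nx_i\ge b^k$ and $y_i>1-b^{-k}$.

Fix such an $i$. The strip $[0,x_i)\times[0,1)$ contains $nx_i$ points. At most $2nx_ib^{-k}$ of them have their ordinate in $J_k$, and all the others lie in $B_i$. Under $P_\cS$, given the scramble and the other $q-1$ points, $\U_i$ is uniform over the remaining points of $B_i$. There are at least $nx_i(1-(q+2)b^{-k})\ge nx_i/2$ of these. So $P_\cS(Y_i\in J_k)\le4b^{-k}$, and we sum over $i$.

\medskip
\emph{Step 2: $P_\cS(\nu_l\ge1)\lesssim qb^{-l}$.} Let $F_{k,i}$ be the event that $k$ is the least index with $\nu_k=1$ and that $Y_i\in J_k$. If $\nu_l=1$, then some $F_{k,i}$ with $k\le l$ occurs. For $k\ge1$ this event implies $\nu_{k-1}\ge2$. Hence $\sum_iP_\cS(F_{k,i})\le6qb^{1-k}$ for all $k\ge0$.

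Rescrambling inside $J_k$ preserves $F_{k,i}$. On this event it leaves all coordinates of $\U_1,\ldots,\U_q$ fixed except $Y_i$, which becomes uniform on $J_k$. Therefore, under $P_\cS$ and given $F_{k,i}$, the variable $Y_i$ is uniform on $J_k\cap[0,y_i)$. It lies in $J_l$ with probability at most $b^{k-l}$. Together with Step 1, this gives
\[
P_\cS(\nu_l\ge1)\le6qb^{-l}+6(m+1)qb^{1-l}.
\]

If $\eta>0$, choose $l\le m$ with $\eta\le b^{-l}<b\eta$. The expected number of $i\le q$ with $Y_i\ge1-\eta$ is then at most $qP_\cS(\nu_l\ge1)\lesssim q^2\eta$. The same argument applies to the right strip.

\medskip
\emph{Step 3: the corner.} We may assume $\xi,\eta\ge1/n$. Let $\kappa$ be the least $k\le m$ with $\nu_k=0$, and let $\kappa=m+1$ if there is none. Define $\kappa'$ in the same way for the first coordinate. Since $\kappa=k$ implies $\nu_{k-1}\ge1$, Step 2 gives $E_\cS b^\kappa\lesssim q$, and likewise $E_\cS b^{\kappa'}\lesssim q$.

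Condition further on $\kappa=k$ and $\kappa'=k'$. If $\eta b^k>1$ or $\xi b^{k'}>1$, we use $N(K)\le n\xi\eta+D$. Otherwise $K\subseteq J_{k'}\times J_k$, and we rescramble inside $J_{k'}$ in the first coordinate and inside $J_k$ in the second. This does not move $\U_1,\ldots,\U_q$, and it makes each point of $J_{k'}\times J_k$ uniform on that rectangle. So the conditional mean of $N(K)$ is at most
\[
\xi b^{k'}\eta b^k\,(nb^{-k-k'}+1)\le n\xi\eta+\eta b^k.
\]
In both cases the conditional mean is at most $n\xi\eta+D(\xi b^{k'}+\eta b^k)$. Thus $E_\cS N(K)-n\xi\eta\lesssim q(\xi+\eta)$, which completes the proof.
\end{proof}

\end{document}
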